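\documentclass[12pt,reqno,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\AF}{\operatorname{AF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
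\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof of nonuniqueness for KP equations]
{A short proof of nonuniqueness for KP and modified KP equations on
$\mathbb T^2$ and $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radu recently proved that the third- and fifth-order KP and modified KP
equations on $\mathbb T^2$ and $\mathbb R^2$ have infinitely many weak
singular solutions that are compactly supported in time.  We give a short
proof of this result, with the same Lebesgue and Sobolev exponents and the
same absolute convergence of the nonlinearity.  One iteration step covers
both domains, both nonlinearities, and both cubic families.  Its amplitude
is band-limited and affine in the error, so no root is extracted and nothing
is truncated.  Absolute convergence follows from the error estimate itself,
applied a second time to Fourier majorants.  The same step also produces
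stationary solutions.
\end{abstract}

\keywords{KP equations, modified KP equations, weak singular solutions,
convex integration, nonuniqueness, Fourier majorants}
\subjclass[2020]{35Q53, 35A02, 35D30}

\maketitle

\section{Introduction}

\subsection{Equation and frequency constraint}

Let $X$ be $\T^2=(\R/\Z)^2$ or $\R^2$, and let $r\in\{2,3\}$,
$d\in\{3,5\}$, $\kappa\in\{-1,1\}$.  We study real solutions on
$[0,1]\times X$ of
\begin{equation}\label{eq:KP}
 \partial_tu+\cL u+\partial_x(u^r)=0,
 \qquad
 \cL=(-1)^{(d+1)/2}\partial_x^d+\kappa\partial_x^{-1}\partial_y^2.
\end{equation}
For $r=2$ and $d=3$ these are the equations of Kadomtsev and
Petviashvili~\cite{KP}, called KP-I if $\kappa=-1$ and KP-II if $\kappa=1$.
The equations with $r=3$ are called modified.

We treat the two domains together.  The dual group $\widehat X$ is $\Z^2$
or $\R^2$, and $dk$ denotes counting or Lebesgue measure accordingly.  With
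$z=(x,y)$, $k=(\xi,\eta)$, and $\langle k\rangle=(1+\abs k^2)^{1/2}$, put
\[
 \widehat f(t,k)=\int_Xf(t,z)e^{-2\pi ik\cdot z}\,dz,
 \qquad
 f^*(k)=\sup_{0\leq t\leq1}\abs{\widehat f(t,k)}.
\]
By $\supp\widehat f$ we mean the closure of $\{f^*\neq0\}$.  We abbreviate
$C([0,1];Y)$ to $C_tY$.  The spaces $H^{s,0}$ and $H^s$ have the Fourier
weights $\langle\xi\rangle^s$ and $\langle k\rangle^s$.

Our solutions have Fourier support in $\{\abs\xi\geq c_0\}$ for some
$c_0>0$.  There $\cL$ is a Fourier multiplier with polynomially bounded
symbol.  On $\T^2$ this constraint includes the usual condition of zero
mean in $x$.

\subsection{Cauchy theory and singular solutions}

Bourgain solved KP-II globally in $L^2$~\cite{Bourgain}.  On $\R^2$,
Hadac--Herr--Koch treated KP-II at the critical regularity~\cite{HHK}, and
Ionescu--Kenig--Tataru solved KP-I in the energy space~\cite{IKT}.  These
theorems assert uniqueness only in restricted classes.  For unconditional
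uniqueness and for the fifth-order and modified equations, see the account
in~\cite[Section~1.2]{Radu}.

Below $L^r$ the power $u^r$ has to be given a meaning.  Christ defined it
through Fourier cutoffs and proved nonuniqueness for periodic Schr\"odinger
equations in negative Sobolev spaces~\cite{Christ}.  Singular stationary
solutions were constructed by Lemari\'e-Rieusset~\cite{LR} and
Ashkarian--Bhargava--Gismondi--Novack~\cite{ABGN} for the Navier--Stokes
equations, and by Pathak~\cite{Pathak} for KdV.
Gismondi--Ma--Pathak--Radu~\cite{GMPR} proved nonuniqueness for periodic
generalized KdV equations.  They required the Fourier expansion of $u^r$ to
converge absolutely and measured errors in weighted Wiener norms.  This
framework was carried over to the periodic cubic Schr\"odinger equation by
Peng~\cite{Peng} and to \eqref{eq:KP} by Radu~\cite{Radu}.  The purpose of
this paper is to simplify the proof of Radu's nonuniqueness theorems.

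\subsection{Main results}

For $s\in\R$ and $S>0$, set
\[
 \norm f_{\A^s}=\int_{\widehat X}\langle k\rangle^sf^*(k)\,dk,
 \qquad
 \omega(k)=2\pi\abs\xi\langle k\rangle^{-S}.
\]

\begin{definition}[Nonlinear product]\label{def:product}
For $u\in C_tL^1(X)$, let
\begin{equation}\label{eq:AF}
 \AF_S(u)=\int_{\widehat X^r}\omega(k_1+\dots+k_r)
 \sup_t\prod_{j=1}^r\abs{\widehat u(t,k_j)}\,dk_1\cdots dk_r.
\end{equation}
When this is finite, $\partial_x[u^r]$ denotes the distribution whose
Fourier transform is $2\pi i\xi$ times the $r$-fold convolution of
$\widehat u(t,\cdot)$.  By Tonelli's theorem the convolution converges
absolutely for almost every $k$ with $\xi\neq0$, and
$\norm{\partial_x[u^r]}_{\A^{-S}}\leq\AF_S(u)$.
\end{definition}

\begin{definition}[Weak singular solution]\label{def:solution}
A real $u\in C_tL^1(X)$ is a weak singular solution of \eqref{eq:KP} with
datum $u_{\mathrm{in}}$ if
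\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\supp\widehat u\subset\{\abs\xi\geq c_0\}$ for some $c_0>0$;
 \item $\AF_S(u)<\infty$ for some $S>0$;
 \item for all $\phi\in C_c^\infty([0,1)\times X)$,
 \begin{equation}\label{eq:weak}
  \int_0^1\Bigl[\ip u{\partial_t\phi}
  -\ip{\cL u+\partial_x[u^r]}\phi\Bigr]dt
  =-\ip{u_{\mathrm{in}}}{\phi(0)}.
 \end{equation}
\end{enumerate}
\end{definition}

On $\R^2$ these are Definitions~1.4 and~1.5 of~\cite{Radu}.  On $\T^2$,
Definitions~1.1 and~1.2 of~\cite{Radu} lead to the same nonlinear term and
the same weak equation, but they use the smaller weight
$\mathbf 1_{\xi\neq0}\langle k\rangle^{-S}\leq\omega(k)$ in \eqref{eq:AF}.
Our periodic solutions therefore satisfy those definitions with the same
$S$.

A parameter $\theta$ describes the shape of the Fourier support.  We allow
\begin{equation}\label{eq:cases}
 (r,\theta)\in\{(2,1),\,(3,1),\,(3,2)\},
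 \qquad
 s_*=(1+\theta)\Bigl(\frac12-\frac1r\Bigr).
\end{equation}
Thus $s_*=0,\frac13,\frac12$ in the three cases, and always
$1+\theta\leq r$.

\begin{theorem}[KP and modified KP nonuniqueness]\label{thm:main}
Let $X\in\{\T^2,\R^2\}$, $d\in\{3,5\}$, $\kappa\in\{-1,1\}$, $S>d+1$, and
$c_0>0$.  Let $(r,\theta)$ be as in \eqref{eq:cases}, and let
$J\subset(0,1)$ be a nonempty open interval.  Then \eqref{eq:KP} has
infinitely many weak singular solutions with zero datum and
$\supp_tu\Subset J$ that satisfy
\begin{gather}
 u\in\bigcap_{1\leq p<r}C_tL^p
 \cap\bigcap_{s<s_*}C_tH^{s,0}
 \cap\bigcap_{\alpha<s_*/\theta}C_tH^\alpha,
 \label{eq:regularity}\\
 \AF_S(u)<\infty,\qquad\partial_yu\not\equiv0,\qquad
 \supp\widehat u\subset
 \Gamma:=\{\abs\xi\geq c_0,\ \abs\eta\leq\abs\xi^\theta\}.
 \label{eq:properties}
\end{gather}
Moreover, $\AF_S(u)$ and any finitely many of the norms in
\eqref{eq:regularity} can be made as small as desired.
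\end{theorem}

This contains Theorems~1.3 and~1.6 of~\cite{Radu} and the smallness
assertion that follows them.  For $\theta=1$ we have $s_*=1-2/r$, which
gives the first family in each of those theorems.  The case $\theta=2$
gives the parabolic family, with $s<1/2$ and $\alpha<1/4$.

\begin{theorem}[Stationary solutions]\label{thm:stationary}
With the parameters of Theorem~\ref{thm:main}, there are infinitely many
real time-independent $u$ that satisfy \eqref{eq:regularity},
\eqref{eq:properties}, and $\cL u+\partial_x[u^r]=0$ in $\mathcal D'(X)$.
For $X=\T^2$ and $r=2$ they can be chosen outside $L^2$.
\end{theorem}

The periodic quadratic case is~\cite[Theorem~1.8]{Radu}.  The smoothness of
stationary $L^2$ solutions of KP-I~\cite[Theorem~1.9]{Radu} is an
independent statement, which we neither use nor reprove.

\subsection{Affine amplitudes and Fourier majorants}

Each step of the iteration adds $w=a\rho$, where $\rho$ is a concentrated
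periodic profile with $\int\rho^r=1$.  The slow part $a^r$ of $w^r$ must
cancel the current error $E$, up to terms with small $x$-derivative.
In~\cite{Radu}, $a$ is the root $(A-E)^{1/r}$, localized in space when
$X=\R^2$ and then truncated in frequency.  Absolute convergence is proved by
expanding the root in a binomial series and sorting the interactions.  This
is done for each domain and each $r$, and it leads to four iteration
steps~\cite[Propositions~3.3, 6.1, 7.4, and~7.5]{Radu}.  We make three
changes.

First, we keep only two terms of the binomial series.  Apart from a cutoff
in time, and after renaming $A$, our amplitude is
\[
 a=A\chi-\frac{E}{rA^{r-1}},
\]
where $\widehat\chi$ is a probability density supported very near the
origin.  This amplitude is already band-limited, and the torus is the
special case $\chi=1$.

Second, $w$ is now a polynomial in $A\chi$, $-E$, and $\rho$ with positive
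coefficients, and $\widehat\chi,\widehat\rho\geq0$.  A Fourier majorant of
$w$ is therefore a perturbation of exactly the same form.  The lemma that
makes the new error small applies to this majorant and bounds $\AF_S$.

Third, one Dirichlet kernel serves as the profile in all cases.  Its lattice
spacing is the logarithm of its order, so it reaches all the subcritical
exponents at once.

Several ingredients are borrowed.  The relaxed equation, the error norm, and
the use of nonnegative Fourier coefficients come from~\cite{GMPR,Radu}.  The
slowly varying factor with $\widehat\chi\geq0$ and the two frequency boxes
that determine $s_*$ are adapted from~\cite{Radu}.  Dirichlet kernels were
used as intermittent profiles by Buckmaster--Vicol~\cite{BV}.  An amplitude
affine in the error appears in Peng's work~\cite{Peng}, where two complex
carrier waves cancel the error of the cubic Schr\"odinger equation on $\T$.
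Comparison with a majorant problem is Cauchy's classical device.  No result
of these papers is used in the proofs below.

\section{Fourier estimates and intermittent profiles}

From now on the parameters of Theorem~\ref{thm:main} are fixed, and implicit
constants may depend on them.  Note that $S>4$.

\subsection{Weighted Wiener estimates and majorants}

Let $\cB$ consist of the functions $f$ on $[0,1]\times X$ with
$\widehat f\in C_c([0,1]\times\widehat X)$.  It is an algebra, and
$\norm{\cdot}_{\A^0}$ is submultiplicative because $(fg)^*\leq f^**g^*$.  We
measure errors by the seminorm
\[
 \norm f_\omega:=\norm{\partial_xf}_{\A^{-S}}
 =\int_{\widehat X}\omega f^*\,dk\leq2\pi\norm f_{\A^0}.
\]

A trigonometric polynomial $g$ on $\T^2$ is also regarded as a periodic
function on $\R^2$.  If $f\in\cB$, then $fg\in\cB$ and
$(fg)^*(k)\leq\sum_{\ell\in\Z^2}\abs{\widehat g(\ell)}f^*(k-\ell)$.
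Peetre's inequality gives
$\omega(k+\ell)\lesssim\langle k\rangle^{S-1}\langle\ell\rangle^{1-S}$, and
hence
\begin{equation}\label{eq:Peetre}
 \norm{fg}_\omega\lesssim\norm f_{\A^{S-1}}\norm g_{\A^{1-S}(\T^2)}.
\end{equation}

The \emph{majorant} of $f\in\cB$ is the time-independent function
$f^\sharp\in\cB$ whose Fourier transform is $f^*$.  For $u$ in $\cB$ or in
$C_tL^1$, put
\[
 Q(u)=\int_{\widehat X^r}\omega(k_1+\dots+k_r)
 \prod_{j=1}^ru^*(k_j)\,dk_1\cdots dk_r\geq\AF_S(u).
\]
If $U\in\cB$ is time-independent, then
\begin{equation}\label{eq:majorant}
 u^*\leq\widehat U\quad\Longrightarrow\quad Q(u)\leq\norm{U^r}_\omega,
\end{equation}
with equality for $U=u^\sharp$.  Indeed, replacing each $u^*$ by
$\widehat U$ turns $Q(u)$ into $\int\omega\,\widehat{U^r}\,dk$.

\subsection{Cutoff independence}

The following fact, which also appears in~\cite{Radu}, is used to pass to
the limit.

\begin{lemma}\label{lem:cutoff}
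Suppose that $\AF_S(u)<\infty$ and $\widehat u_q=m_q\widehat u$, where the
measurable functions $m_q(k)$ are uniformly bounded and tend to $1$ almost
everywhere.  Then $\partial_x[u_q^r]\to\partial_x[u^r]$ in $\A^{-S}$.
\end{lemma}

\begin{proof}
The norm of the difference is at most the integral \eqref{eq:AF} with the
additional factor $\abs{m_q(k_1)\cdots m_q(k_r)-1}$.  Apply dominated
convergence.
\end{proof}

\subsection{The relaxed equation}

Fix a nonempty open interval $I\Subset J$.  Let $\cV\subset\cB$ be the
algebra of real functions $f$ with
$\widehat f\in C_c^\infty(I\times\widehat X)$; on the torus, smoothness
refers to $t$ only.  Let
\[
 \cU=\{u\in\cV:\supp\widehat u\subset\Gamma\}.
\]
Since $\Gamma$ stays away from $\{\xi=0\}$, each $u\in\cU$ has an error
\[
 E(u)=u^r+\partial_x^{-1}(\partial_t+\cL)u\in\cV,
\]
and it solves the relaxed equation
\begin{equation}\label{eq:relaxed}
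 \partial_tu+\cL u+\partial_x(u^r)=\partial_xE(u).
\end{equation}
For $u,w\in\cU$,
\begin{equation}\label{eq:update}
 E(u+w)=\bigl(E(u)+(u+w)^r-u^r\bigr)+\partial_x^{-1}(\partial_t+\cL)w.
\end{equation}

\subsection{Intermittent profiles}

For an integer $\mu\geq1$, set $\la=2^\mu$ and
\[
 \Lambda=\{(n,m)\in\Z^2:2\la\leq\abs n\leq6\la,\ \abs m\leq\la^\theta\}.
\]

\begin{lemma}\label{lem:profile}
There are real trigonometric polynomials $\rho=\rho_\mu$ on $\T^2$ with
$\widehat\rho\geq0$, $\supp\widehat\rho=\mu\Lambda$,
$\int_{\T^2}\rho^r=1$, and
\begin{equation}\label{eq:profile-Lp}
 \norm\rho_{L^p(\T^2)}\lesssim_p\la^{(1+\theta)(1/r-1/p)},
 \qquad1<p\leq\infty.
\end{equation}
As $\mu\to\infty$,
\begin{equation}\label{eq:profile-limits}
 \rho^j\to0\quad(1\leq j<r)
 \qquad\text{and}\qquad\rho^r\to1
 \qquad\text{in }\A^{1-S}(\T^2).
\end{equation}
\end{lemma}

\begin{proof}
The Dirichlet kernel $D_N(x)=\sum_{\abs n\leq N}e^{2\pi inx}$ is bounded by
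$\min(2N+1,\abs{2x}^{-1})$ for $\abs x\leq1/2$.  Thus
$\norm{D_N}_{L^p}\lesssim_pN^{1-1/p}$ for $1<p\leq\infty$, and
\[
 R(z)=\sum_{\ell\in\Lambda}e^{2\pi i\ell\cdot z}
 =\bigl(D_{6\la}(x)-D_{2\la-1}(x)\bigr)D_{\la^\theta}(y)
\]
satisfies $\norm R_{L^p}\lesssim_p\la^{(1+\theta)(1-1/p)}$.  The integral
$\int R^r$ counts the $r$-tuples in $\Lambda$ with sum zero.  Any $r-1$
lattice points with $2\la\leq n\leq3\la$ and $\abs m\leq\la^\theta/2$ extend
to such a tuple, so $\int R^r\geq\la^{(1+\theta)(r-1)}$.  Define
\[
 \rho(z)=\Bigl(\int_{\T^2}R^r\Bigr)^{-1/r}R(\mu z).
\]
The map $z\mapsto\mu z$ preserves the measure on $\T^2$, so $\rho$ has all
the properties up to \eqref{eq:profile-Lp}.

Since $S>3$, the weight $\langle\ell\rangle^{1-S}$ is summable on $\Z^2$.
For $1\leq j<r$ it follows that
\[
 \norm{\rho^j}_{\A^{1-S}(\T^2)}\lesssim\norm{\rho^j}_{L^1}
 \leq\norm\rho_{L^{r-1/2}}^j\longrightarrow0.
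\]
The Fourier coefficients of $\rho^r-1$ vanish outside
$\mu\Z^2\setminus\{0\}$ and are bounded by $\norm\rho_{L^r}^r\lesssim1$.
Hence $\norm{\rho^r-1}_{\A^{1-S}(\T^2)}\lesssim\mu^{1-S}\to0$.
\end{proof}

\section{Perturbation estimates}

\subsection{The perturbation and its nonlinear errors}

For each $A\geq1$, fix a time-independent $\chi=\chi_A$ such that
$\widehat\chi\in C_c^\infty(\widehat X)$ is even and
\[
 \widehat\chi\geq0,\qquad\int_{\widehat X}\widehat\chi\,dk=1,\qquad
 \supp\widehat\chi\subset\{\abs k\leq A^{-r-1}\}.
\]
On $\T^2$ we take $\chi=1$.  The next lemma is stated in $\cB$ so that it
also applies to majorants.

\begin{lemma}\label{lem:cancel}
Let $u,E\in\cB$, and let $h\colon[0,1]\to[0,1]$ be continuous with $hE=E$.
Put
\begin{equation}\label{eq:perturbation}
 a=Ah\chi-\frac E{rA^{r-1}},\qquad w=a\rho_\mu.
\end{equation}
Then
\[
 \lim_{A\to\infty}\ \limsup_{\mu\to\infty}\
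 \norm{E+(u+w)^r-u^r}_\omega=0.
\]
\end{lemma}

\begin{proof}
We split the expression into an amplitude error, an oscillation error, and
a Nash error:
\[
 E+(u+w)^r-u^r
 =(E+a^r)+a^r(\rho^r-1)+\sum_{j=1}^{r-1}\binom rju^{r-j}a^j\rho^j.
\]

\subsubsection*{Oscillation and Nash errors}

For fixed $A$, the factors $a^r$ and $u^{r-j}a^j$ are fixed elements of
$\cB$.  By \eqref{eq:Peetre} and \eqref{eq:profile-limits}, both errors tend
to zero as $\mu\to\infty$.

\subsubsection*{Amplitude error}

The binomial theorem and $hE=E$ give
\[
 E+a^r=A^rh^r\chi^r+(1-\chi^{r-1})E
 +\sum_{j=2}^r\binom rj\frac{(h\chi)^{r-j}(-E)^j}{r^jA^{r(j-1)}}.
\]
Both $\widehat{\chi^r}$ and $\widehat{\chi^{r-1}}$ are probability densities
supported in $\{\abs k\leq rA^{-r-1}\}$.  As $\omega(k)\leq2\pi\abs k$, the
first term has seminorm at most $2\pi r/A$.  The Fourier transform of the
second term is $\widehat E-\widehat{\chi^{r-1}}*\widehat E$.  It is
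supported in a compact set independent of $A$, and it tends to zero
uniformly in $(t,k)$ because $\widehat E$ is uniformly continuous.  The sum
is $O_E(A^{-r})$ in $\A^0$, since $\norm{h\chi}_{\A^0}\leq1$.  Hence
$\norm{E+a^r}_\omega\to0$ as $A\to\infty$.
\end{proof}

\subsection{Linear errors and the size of the perturbation}

For an integer $n\geq1$, set
\[
 \norm f_{(n)}=\norm f_{C_tL^1}+\norm f_{C_tL^{r-1/n}}
 +\norm f_{C_tH^{s_*-1/n,0}}.
\]

\begin{lemma}\label{lem:linear}
Let $a\in\cV$ and $w=a\rho_\mu$.  For all large $\mu$, we have $w\in\cU$ and
$\abs\xi\geq\mu\la$ on $\supp\widehat w$.  As $\mu\to\infty$,
\[
 \norm{(\partial_t+\cL)w}_{\A^{-S}}\to0,
 \qquad\norm w_{(n)}\to0\quad\text{for each }n.
\]
\end{lemma}

\begin{proof}
Take $\mu\geq c_0$ so large that $\supp\widehat a\subset\{\abs k\leq\mu\}$.
On $\supp\widehat w\subset\mu\Lambda+\supp\widehat a$ we then have
\begin{equation}\label{eq:support}
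 \mu(\la+1)\leq\abs\xi\leq7\mu\la,
 \qquad\abs\eta\leq\mu(\la^\theta+1)\leq\abs\xi^\theta.
\end{equation}
In particular $w\in\cU$.  In the rest of the proof, constants may depend on
$a$.

\subsubsection*{Dispersion and temporal errors}

By \eqref{eq:support}, $\eta^2/\abs\xi\leq\abs\xi^3$ on $\supp\widehat w$,
so the symbol of $\cL$ is $O(\abs\xi^d)$ there.  Also
$\sum_\ell\widehat\rho(\ell)=\rho(0)\lesssim\la^{(1+\theta)/r}\leq\la$ by
\eqref{eq:profile-Lp}.  Therefore
\[
 \norm{(\partial_t+\cL)w}_{\A^{-S}}
 \lesssim\la^{d-S}\bigl(\norm a_{\A^0}+\norm{\partial_ta}_{\A^0}\bigr)
 \sum_\ell\widehat\rho(\ell)
 \lesssim\la^{d+1-S}\longrightarrow0.
\]

\subsubsection*{Lebesgue and Sobolev norms}

For $1\leq p<\infty$ we have
$\norm w_{C_tL^p(X)}\lesssim_p\norm\rho_{L^p(\T^2)}$.  On $\T^2$ this holds
because $a$ is bounded.  On $\R^2$, $a$ is a Schwartz function uniformly in
$t$, and we sum over unit squares.  By \eqref{eq:profile-Lp} and
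$\norm\rho_{L^1}\leq\norm\rho_{L^{3/2}}$, it follows that $w\to0$ in
$C_tL^p$ for $1\leq p<r$.  Finally, for $s<s_*$, \eqref{eq:support} and
\eqref{eq:profile-Lp} give
\[
 \norm w_{C_tH^{s,0}}\lesssim_s(\mu\la)^s\norm w_{C_tL^2}
 \lesssim\mu^s\la^{s-s_*}\longrightarrow0,
\]
because $\la=2^\mu$.
\end{proof}

\subsection{The iteration step}

\begin{proposition}\label{prop:step}
Given $u\in\cU$, $n\geq1$, and $\delta>0$, there is $w\in\cU$ with
$\supp\widehat w\cap\supp\widehat u=\varnothing$ such that
\[
 \norm w_{(n)}<\delta,\qquad
 \norm{E(u+w)}_\omega<\delta,\qquad
 Q(u+w)\leq Q(u)+\norm{E(u)}_\omega+\delta.
\]
\end{proposition}

\begin{proof}
Write $E=E(u)$.  Choose $h\in C_c^\infty(I)$ with $0\leq h\leq1$ and $hE=E$,
and define $a\in\cV$ and $w$ by \eqref{eq:perturbation}.  The perturbation
that \eqref{eq:perturbation} associates with the pair $(-E^\sharp,1)$ in
place of $(E,h)$ is
\[
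 W=\Bigl(A\chi+\frac{E^\sharp}{rA^{r-1}}\Bigr)\rho_\mu.
\]
Apply Lemma~\ref{lem:cancel} to $(u,E,h)$ and to $(u^\sharp,-E^\sharp,1)$.
For every sufficiently large $A$, and then for all sufficiently large $\mu$,
we obtain
\begin{equation}\label{eq:twice}
 \norm{E+(u+w)^r-u^r}_\omega<\frac\delta2,
 \qquad
 \norm{(u^\sharp+W)^r-(u^\sharp)^r-E^\sharp}_\omega<\delta.
\end{equation}
Fix such an $A$.  By Lemma~\ref{lem:linear} we may take $\mu$ so large that,
in addition, $w\in\cU$, the Fourier supports of $u$ and $w$ are disjoint,
$\norm w_{(n)}<\delta$, and
$\norm{(\partial_t+\cL)w}_{\A^{-S}}<\delta/2$.  The bound for $E(u+w)$ now
follows from \eqref{eq:update} and the first inequality in
\eqref{eq:twice}.

Since $\widehat\chi\geq0$, $\widehat\rho\geq0$, and $0\leq h\leq1$, we have
$w^*\leq\widehat W$, and so $(u+w)^*\leq\widehat{u^\sharp}+\widehat W$.
Then \eqref{eq:majorant} and the second inequality in \eqref{eq:twice} give
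\[
 Q(u+w)\leq\norm{(u^\sharp+W)^r}_\omega
 \leq\norm{(u^\sharp)^r}_\omega+\norm{E^\sharp}_\omega+\delta
 =Q(u)+\norm E_\omega+\delta.\qedhere
\]
\end{proof}

\section{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\Gamma$ we have
$\langle\xi\rangle\leq\langle k\rangle\leq\sqrt2\,\langle\xi\rangle^\theta$.
For functions with Fourier support in $\Gamma$, the $H^\alpha$ norm is
therefore controlled by the $H^{\theta\alpha,0}$ norm if $\alpha\geq0$, and
by the $H^{\alpha,0}$ norm if $\alpha<0$.  Together with H\"older's
inequality, this shows that on such functions each norm in
\eqref{eq:regularity} is bounded by a fixed multiple of $\norm\cdot_{(n)}$
for all large $n$.  Choose $n_0$ so that this holds for all $n\geq n_0$ for
the finitely many norms that are to be made small.

Fix $v\in\cU$ with $\partial_yv\not\equiv0$.  For example, let $\widehat v$
be a bump in time multiplied by an even function concentrated near
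$\pm(N,1)$, with $N$ a large integer.  Let $0<\gamma\leq1$ and
$u_0=\gamma v$.  For $q\geq1$, apply Proposition~\ref{prop:step} to
$u_{q-1}$ with $n=n_0+q$ and $\delta=2^{-q}\gamma$.  Call the result $w_q$,
and put $u_q=u_{q-1}+w_q$.  The Fourier supports of $u_0,w_1,w_2,\dots$ are
pairwise disjoint, and for $q\geq1$
\begin{equation}\label{eq:induction}
 \begin{gathered}
 \norm{w_q}_{(n_0+q)}<2^{-q}\gamma,\qquad
 \norm{E(u_q)}_\omega<2^{-q}\gamma,\\
 Q(u_q)\leq Q(u_0)+\norm{E(u_0)}_\omega+2\gamma\leq C_v\gamma.
 \end{gathered}
\end{equation}

By the first bound, $u_q$ converges in every space in \eqref{eq:regularity}
to a real function $u$, and the prescribed norms of $u$ are $O(\gamma)$.
Convergence in $C_tL^1$ implies that $\widehat u_q\to\widehat u$ uniformly.
Thus $\supp_tu\subset\overline I\subset J$ and
$\supp\widehat u\subset\Gamma$.  By disjointness,
$\widehat u=\gamma\widehat v$ on $\supp\widehat v$.  Hence
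$\partial_yu\not\equiv0$, and different values of $\gamma$ give different
functions $u$.

Disjointness also gives $\widehat u_q=m_q\widehat u$, where $m_q$ is the
indicator function of the complement of
$\bigcup_{i>q}\supp\widehat w_i$.  These functions increase pointwise to
$1$.  Monotone convergence and \eqref{eq:induction} yield
\[
 \AF_S(u)\leq Q(u)=\lim_{q\to\infty}Q(u_q)\leq C_v\gamma,
\]
and Lemma~\ref{lem:cutoff} shows that
$\partial_x(u_q^r)\to\partial_x[u^r]$ in $\A^{-S}$.

Finally, let $\phi\in C_c^\infty([0,1)\times X)$.  Since $u_q(0)=0$,
equation \eqref{eq:relaxed} gives
\[
 \int_0^1\Bigl[\ip{u_q}{\partial_t\phi}
 -\ip{\cL u_q+\partial_x(u_q^r)}\phi\Bigr]dt
 =-\int_0^1\ip{\partial_xE(u_q)}\phi\,dt.
\]
The transform $\widehat\phi$ decays rapidly, uniformly in $t$, so pairing
with $\phi$ is continuous on $\A^{-S}$.  The nonlinear term therefore
converges, and the right side tends to zero by \eqref{eq:induction}.  The
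linear terms converge because $\widehat u_q\to\widehat u$ uniformly and the
symbol of $\cL$ is polynomially bounded on $\Gamma$.  This proves
\eqref{eq:weak} with $u_{\mathrm{in}}=0$.  Letting $\gamma$ range over a
small interval $(0,\gamma_0)$ gives infinitely many solutions with the
required smallness.
\end{proof}

\appendix

\section{Stationary solutions}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Redefine $\cV$ as the algebra of real time-independent functions with
$\widehat f\in C_c^\infty(\widehat X)$, and take $h=1$ in
Proposition~\ref{prop:step}.  The lemmas and the iteration are unchanged,
and all the $u_q$ are independent of time.  Passing to the limit in
$\cL u_q+\partial_x(u_q^r)=\partial_xE(u_q)$ as above gives the first
assertion.

Now let $X=\T^2$ and $r=2$.  In Proposition~\ref{prop:step}, take $A$ so
large that $a=A-E/(2A)$ has $L^2$ norm at least $1$.  Then take $\mu$ larger
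than the modulus of every frequency of $a^2$.  The nonzero frequencies of
$\rho^2$ lie in $\mu\Z^2$, and $\int\rho^2=1$, so
$\norm w_{L^2}^2=\int a^2\rho^2=\int a^2\geq1$.  Since the $w_q$ have
disjoint Fourier supports,
$\sum_k\abs{\widehat u(k)}^2\geq\sum_q\norm{w_q}_{L^2}^2=\infty$.
\end{proof}

\end{document}
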